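\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\ind}{\mathbf 1}

\begin{document}
\title[Area under a power of a Gaussian process]{Tail asymptotics for the area under a power of a stationary Gaussian process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the integral, over a long interval, of the $p$-th power of a stationary Gaussian process, $p>2$. We prove the anomalous large deviation asymptotics and the first-order phase transition predicted by Meerson, by Smith, and by Valov and Meerson. For the Ornstein--Uhlenbeck process we find exact asymptotics below, at and above the transition.
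\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $\{X_t;t\in\R\}$ be a measurable stationary Gaussian process with mean zero and a continuous covariance function $r$, $r(0)=1$. Fix $p>2$ and let $f_0(v)$ be either $|v|^p$ or $v|v|^{p-1}$. Let $f\in C^2(\R)$ satisfy
\[
|f''(v)|\le C(1+|v|)^{p-2},\qquad f(v)=f_0(v)+o(|v|^p),\quad |v|\to\infty.
\]
The main example is $f=f_0$, which includes $v^3,v^4,\ldots$. Our object is the centred area
\[
A_T:=\int_0^T(f(X_t)-\mu)\,dt,\qquad \mu:=\e f(X_0),
\]
with variance $\sigma_T^2>0$. We are interested in $\pr(A_T>x)$ when $T\to\infty$ and $x=x(T)$ is much larger than $\sigma_T$. The tail of $f(X_0)$ is of Weibull type with parameter $\gamma:=2/p<1$, so the Donsker--Varadhan theory does not give the answer.

Nickelsen and Touchette~\cite{NT18} found by a path integral calculation that, for the Ornstein--Uhlenbeck process and integer powers,
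\begin{equation}\label{eq:meerson}
-\log\pr(A_T>aT)\sim c\,(aT)^{2/p}.
\end{equation}
Meerson~\cite{M19} predicted the same behaviour for stationary Gaussian processes with a finite correlation time. Smith~\cite{S22} predicted that, for the Ornstein--Uhlenbeck process, the passage from normal deviations to \eqref{eq:meerson} is given by
\begin{equation}\label{eq:smith}
-\log\pr\bigl(A_T>aT^{\frac p{2p-2}}\bigr)\sim T^{\frac1{p-1}}\min_{0\le y\le a}\Bigl\{cy^{2/p}+\frac{(a-y)^2}{2\sigma^2}\Bigr\},
\end{equation}
where $\sigma^2=\lim\sigma_T^2/T$. The explanation is that a single high peak of $X$ plays the role of one big jump and supplies a part of the area, while normal fluctuations on the rest of $[0,T]$ supply the remainder. The optimal $y$ is a discontinuous function of $a$, so there is a first-order phase transition. Finally, Valov and Meerson~\cite{VM25} considered the fractional Ornstein--Uhlenbeck process with Hurst index $H$. They predicted that the speed $T^{2/p}$ in \eqref{eq:meerson} persists for $H\le1-1/p$ and changes to $T^{2-2H}$ for larger $H$. See \cite{BVBB,DS26,NT22} for further work in physics.

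Relation \eqref{eq:meerson} was proved by Bazhba, Blanchet, Laeven and Zwart~\cite{BBLZ} for a class of one-dimensional diffusions, and by Ferr\'e~\cite{F24} for the Ornstein--Uhlenbeck process. These results are logarithmic and rely on the Markov property. For some non-Markovian processes, normal deviations in a zone below the scale of \eqref{eq:smith} follow from the cumulant bounds of Schulte and Th\"ale~\cite{ST16}. We know of no earlier proof of Meerson's prediction, of \eqref{eq:smith}, or of the prediction of Valov and Meerson. In this paper we prove all three for $p>2$, and we extend \eqref{eq:smith} to non-Markovian processes. For the Ornstein--Uhlenbeck process we then determine the probability itself up to a factor $1+o(1)$.

\subsection{Main results}

Let $\cH$ be the Cameron--Martin space of $X$, with norm $\|\cdot\|$ and closed unit ball $B$. Put
\[
S_T:=\sup_{h\in B}\int_0^Tf_0(h)\,dt,\qquad \overline S_T:=\sup_{h\in B}\int_0^T|h|^p\,dt,\qquad \Lambda_T:=\int_{-T}^T|r(t)|\,dt.
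\]
We have $S_T=\overline S_T$ if $f_0$ is even, and also if $r\ge0$, since then the second supremum may be taken over $h=r*\varphi$ with $\varphi\ge0$. Define
\[
g_T(y):=\frac12\Bigl(\frac y{S_T}\Bigr)^{\gamma},\qquad
J_T(x):=\min_{0\le y\le x}\Bigl\{g_T(y)+\frac{(x-y)^2}{2\sigma_T^2}\Bigr\},\qquad
\Delta_T:=\frac{x^2}{2\sigma_T^2g_T(x)}.
\]
With $y=zx$ one has to minimise $z^\gamma+\Delta(1-z)^2$ over $[0,1]$, where $\Delta=\Delta_T$. The derivative of this function is strictly convex and is positive near both endpoints. Its value at $z>0$ is at most its value at $0$ if and only if $\Delta z^{1-\gamma}(2-z)\ge1$. This leads to the threshold
\[
\Delta_c:=\frac{p-1}p\Bigl(\frac{p-1}{p-2}\Bigr)^{(p-2)/p}.
\]
For $\Delta<\Delta_c$ the only minimiser is $0$. For $\Delta>\Delta_c$ it is the larger root $z_\Delta$ of $2\Delta(1-z)=\gamma z^{\gamma-1}$. For $\Delta=\Delta_c$ both are minimisers. The root $z_\Delta$ increases from $z_{\Delta_c}=(p-2)/(p-1)$ to $z_\infty:=1$.

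\begin{theorem}\label{thm:log}
Assume that $\overline S_T=O(S_T)$. Let $T\to\infty$ and let $x=x(T)$ be such that $J_T(x)\to\infty$ and, for some $\varepsilon_0>0$,
\begin{equation}\label{eq:cond}
T^{\varepsilon_0}+\Lambda_TJ_T(x)\le x^{1-\varepsilon_0}.
\end{equation}
Then
\[
-\log\pr(A_T>x)\sim J_T(x).
\]
If, in addition, $\Delta_T\to\Delta\in[0,\infty]$ and $0<\eta<\varepsilon_0/p$, then, in probability conditionally on $A_T>x$,
\[
\frac1x\int_0^Tf(X_t)\ind\{|X_t|>x^\eta\}\,dt\to
\begin{cases}0,&\Delta<\Delta_c,\\ z_\Delta,&\Delta>\Delta_c.\end{cases}
\]
\end{theorem}

When the correlation time is finite, \eqref{eq:cond} imposes no restriction. Put
\[
S:=\sup_{h\in B}\int_0^\infty f_0(h)\,dt,\qquad g(y):=\frac12\Bigl(\frac yS\Bigr)^\gamma,\qquad
\sigma^2:=\int_\R\mathbf{Cov}(f(X_0),f(X_t))\,dt.
\]

\begin{corollary}\label{cor:short}
Assume that $r$ is integrable, $S>0$ and $\sigma^2>0$. If $T\to\infty$ and $x/\sqrt T\to\infty$, then Theorem~\ref{thm:log} applies and
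\[
-\log\pr(A_T>x)\sim\min_{0\le y\le x}\Bigl\{g(y)+\frac{(x-y)^2}{2\sigma^2T}\Bigr\}.
\]
In particular, \eqref{eq:meerson} and \eqref{eq:smith} hold for all $a>0$ with $c=S^{-\gamma}/2$.
\end{corollary}

The half-line in the definition of $S$ allows for a peak at an end of $[0,T]$. It can be replaced by $\R$ if $f_0$ is even or $r\ge0$. Both positivity assumptions hold if the spectral density is positive almost everywhere. Indeed, $\cH$ is then dense in $L^p(\R)$, and all the integrals $\int r^k$, $k\ge2$, in the Hermite expansion of $\sigma^2$ are positive.

Next we consider long memory. Assume that
\begin{equation}\label{eq:long}
r\ge0,\qquad r(t)\sim c_rt^{-\alpha},\quad t\to\infty,
\end{equation}
with $c_r>0$ and $\alpha\in(0,1)$. Let $K$ be the operator on $L^2[0,1]$ with kernel $c_r|s-t|^{-\alpha}$, and put $\overline f(v):=\e f(v+X_0)-\mu$. For $\alpha\ge2/p$ the Hardy--Littlewood--Sobolev inequality gives $S_T\uparrow S<\infty$.

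\begin{theorem}\label{thm:long}
Assume \eqref{eq:long} and let $f=f_0$, $a>0$. If $\alpha>2/p$, then $-\log\pr(A_T>aT)\sim g(aT)$. If $\alpha\le2/p$, then $-\log\pr(A_T>aT)\sim I(a)T^\alpha$, where
\[
I(a):=\inf\Bigl\{\frac{\|u\|_2^2+\theta^2}2:\ u\in L^2[0,1],\ \theta\ge0,\ \int_0^1\overline f(K^{1/2}u)\,ds+S^*\theta^p\ge a\Bigr\},
\]
with $S^*=S$ for $\alpha=2/p$ and $S^*=0$ for $\alpha<2/p$.
\end{theorem}

The fractional Ornstein--Uhlenbeck process satisfies the assumptions of Corollary~\ref{cor:short} for $H\le1/2$, and \eqref{eq:long} with $\alpha=2-2H$ for $H>1/2$, see~\cite{CKM}. Thus the speeds predicted in \cite{VM25} are correct for every $H$. On the boundary $H=1-1/p$ a peak and a shift of the whole trajectory have costs of the same order, and both enter $I$.

Our last result concerns the Ornstein--Uhlenbeck process, $r(t)=e^{-|t|}$. Put $m:=2/(p-2)$. In this case
\begin{equation}\label{eq:S}
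S=\frac4p\,q_*^{\,p-2},\qquad\text{where}\quad q_*^{-2}:=\frac{\sqrt\pi\,\Gamma(m+2)}{2\,\Gamma(m+3/2)}.
\end{equation}
Let $n_0=2$ if $f_0$ is even and $n_0=1$ if it is odd, and put
\[
C_p:=\frac{n_0}{2\pi}\Bigl(\frac{(p-1)(p-2)}{3p-2}\cdot\frac{\Gamma(2m+4)}{\Gamma(m+2)\Gamma(m+3)}\Bigr)^{1/2}.
\]
Let $\kappa_k$ be the integral over $\R^{k-1}$ of the joint cumulant of $f(X_0),f(X_{t_1}),\dots,f(X_{t_{k-1}})$, so that $\kappa_2=\sigma^2$. Define
\[
\Psi(\lambda):=\sum_{k=2}^{n}\frac{\kappa_k\lambda^k}{k!},\qquad n:=\Bigl\lfloor\frac{2p-2}{p-2}\Bigr\rfloor.
\]
Suppose that $\Delta_T\to\Delta\in[0,\infty]$. If $\Delta\le\Delta_c$, let $\lambda_0\to0$ solve $T\Psi'(\lambda_0)=x$, and put
\[
G_T(x):=\frac{\sigma\sqrt T}{\sqrt{2\pi}\,x}\exp\{-\lambda_0x+T\Psi(\lambda_0)\}.
\]
If $\Delta\ge\Delta_c$, put $\omega:=(1-\gamma)(1-z_\Delta)/z_\Delta\le1/p$. The function $y+T\Psi'(g'(y))$ is equivalent to $x$, and has derivative $1-\omega+o(1)$, when $y\sim z_\Delta x$. Hence the equations
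\begin{equation}\label{eq:saddle}
\lambda=g'(y),\qquad x=y+T\Psi'(\lambda)
\end{equation}
have a unique solution with $y\sim z_\Delta x$. For this solution put
\[
D_T(x):=\frac{C_p\,T}{\sqrt{1-\omega}}\exp\{-g(y)-\lambda(x-y)+T\Psi(\lambda)\}.
\]

\begin{theorem}\label{thm:exact}
Let $r(t)=e^{-|t|}$ and $f=f_0$. Assume that $T\to\infty$, $x/\sqrt T\to\infty$, $\log x=O(\log T)$ and $\Delta_T\to\Delta\in[0,\infty]$. Then
\[
\pr(A_T>x)\sim
\begin{cases}
G_T(x),&\Delta<\Delta_c,\\
G_T(x)+D_T(x),&\Delta=\Delta_c,\\
D_T(x),&\Delta>\Delta_c.
\end{cases}
\]
\end{theorem}

For $p>4$ this gives $\pr(A_T>aT)\sim C_pTe^{-g(aT)}$. For $p=4$ we have $S=3/4$ and $\sigma^2=84$, and the first correction appears:
\[
\pr\Bigl(\int_0^TX_t^4\,dt>(3+a)T\Bigr)\sim\frac{\sqrt6}\pi\,T\exp\Bigl\{-\sqrt{\frac{aT}3}+\frac7{2a}\Bigr\}.
\]

\subsection{Discussion and organisation of the paper}

Our approach comes from the work of Denisov, Perfilev and Wachtel~\cite{DPW} on the area under a random walk excursion with semi-exponential increments. They apply the exponential Chebyshev inequality to the area of the truncated walk, using that $\lambda t\le g(t)$ for $t\le y$ when $\lambda=g(y)/y$, and they treat the big jump separately. We apply this scheme to the values of $f(X_t)$. The independence used in \cite{DPW} is replaced by convexity: after the truncation, the exponentially tilted measure is almost as log-concave as the Gaussian one. Hence a peak has the same cost under the tilted measure, and the two costs add up. The border $p=4$ above is the border $\gamma=1/2$ met in \cite{DPW}.

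For sums of independent variables the analogues of Corollary~\ref{cor:short} and Theorem~\ref{thm:exact} are due to A.~V.~Nagaev~\cite{N69}. The use of Gaussian isoperimetry~\cite{B75} for tails of polynomials goes back to Borell, see~\cite{L90}. Large deviations caused by a slowly varying shift of a strongly correlated Gaussian field were studied by Bolthausen and Deuschel~\cite{BD93}. For Laplace's method for $L^p$-norms on a fixed interval see~\cite{PF95}. The determinant behind $C_p$ is familiar from the large-order perturbation theory of anharmonic oscillators~\cite{BW73,BGZ77}.

Two questions are not treated here. We do not obtain exact asymptotics for other covariances. Under \eqref{eq:long}, deviations that violate \eqref{eq:cond} are considered only for $x=aT$.

Section~\ref{sec:log} contains the exponential bound and the proofs of Theorem~\ref{thm:log} and Corollary~\ref{cor:short}. Theorems~\ref{thm:long} and~\ref{thm:exact} are proved in Sections~\ref{sec:long} and~\ref{sec:exact}.

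\section{Proof of Theorem~\ref{thm:log}}\label{sec:log}

We write $J=J_T(x)$. The letters $c$ and $C$ denote positive constants that do not depend on $T$. We realise $X$ as $\sum\xi_ih_i$, where $(h_i)$ is an orthonormal basis of $\cH$ and the $\xi_i$ are independent standard normal variables. A functional $\Phi$ is called $c$-Lipschitz if $|\Phi(X+h)-\Phi(X)|\le c\|h\|$ for all $h\in\cH$.

Recall that $|h(t)|\le\|h\|$. For integrable $\varphi$ we have $r*\varphi\in\cH$ and $\langle r*\varphi,h\rangle=\int\varphi h$. If $\varphi$ is supported on $[0,T]$, then $\|r*\varphi\|^2\le\Lambda_T\int\varphi^2$. Hence, by duality,
\begin{equation}\label{eq:L2}
\int_0^Th^2\,dt\le\Lambda_T\|h\|^2.
\end{equation}
Since $r\in B$ and $\overline S_T=O(S_T)$, we have $S_T\ge c$ for large $T$.

Fix $\eta\in(0,\varepsilon_0/p)$ and put $b:=x^\eta$. By \eqref{eq:cond},
\begin{equation}\label{eq:small}
b^p\Lambda_TJ=o(x).
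\end{equation}
Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put $f_1(v):=f(v)\chi(v/b)$ and $f_2:=f-f_1$, so that $|f_1^{(j)}|\le Cb^{p-j}$ for $j\le2$. Then
\[
A_T=U+W-\e W,\qquad U:=\int_0^T(f_1(X_t)-\e f_1(X_0))\,dt,\qquad W:=\int_0^Tf_2(X_t)\,dt,
\]
and $\e W^2\le CT^2e^{-b^2/4}\to0$. Define
\[
\psi(\lambda):=\log\e e^{\lambda U},\qquad d\pr^\lambda:=e^{\lambda U-\psi(\lambda)}\,d\pr.
\]
We call $\lambda=\lambda(T)$ \emph{admissible} if $\lambda b^p\Lambda_T\to0$. By \eqref{eq:small}, every $\lambda=O(J/x)$ is admissible.

\begin{lemma}\label{lem:tilt}
Let $\lambda$ be admissible.
\begin{itemize}
\item[(a)] $\psi(\lambda)=(1+o(1))\lambda^2\sigma_T^2/2+O(1)$.
\item[(b)] Uniformly in $1$-Lipschitz $\Phi$ and $\rho>0$,
\[
\pr^\lambda(|\Phi-\e^\lambda\Phi|>\rho)\le2\exp\{-(1-o(1))\rho^2/2\}.
\]
\item[(c)] $\pr^\lambda(|X_t|>v)\le Ce^{-v^2/4}$ for $t\in[0,T]$ and $v>0$. If $r$ is integrable, this holds for all $t\in\R$.
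\end{itemize}
\end{lemma}

\begin{proof}
The gradient of $U$ along $\cH$ is $DU=r*(f_1'(X)\ind_{[0,T]})$. By \eqref{eq:L2},
\[
\|DU(X+h)-DU(X)\|\le L\|h\|,\qquad L:=Cb^{p-2}\Lambda_T,
\]
and $\lambda L\to0$.

(a) Regard the $\xi_i$ as the values at time $1$ of independent Brownian motions, with filtration $(\mathcal F_\tau)$. By the Clark--Ocone formula, $U$ is the terminal value of a continuous martingale with total quadratic variation
\[
R^2=\int_0^1\|\e[DU\,|\,\mathcal F_\tau]\|^2\,d\tau.
\]
As $R$ is bounded, $\e e^{\theta U-\theta^2R^2/2}=1$ for all real $\theta$. Put $s^2:=\e R^2=\e U^2$, and note that $s=\sigma_T+o(1)$.

The variable $R$ is an $L$-Lipschitz functional of the Brownian motions with respect to their Cameron--Martin norm. Gaussian concentration gives $|\e R-s|\le L$ and $\e e^{(R-\e R)^2/(4L^2)}\le\sqrt2$. Therefore $\e e^{(R-s)^2/(8L^2)}\le2$. For $\varepsilon>0$ we have $|R^2-s^2|\le\varepsilon s^2+(1+1/\varepsilon)(R-s)^2$. Thus, for fixed $\theta>0$ and large $T$,
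\[
\e\exp\{\theta\lambda^2|R^2-s^2|\}\le2\exp\{\varepsilon\theta\lambda^2s^2\}.
\]
Let $a\in(1,2)$ and $1/a+1/a'=1$. By H\"older's inequality,
\[
\e e^{\lambda U}\le\bigl(\e e^{a\lambda U-a^2\lambda^2R^2/2}\bigr)^{1/a}\bigl(\e e^{aa'\lambda^2R^2/2}\bigr)^{1/a'}\le2e^{(1+\varepsilon)a\lambda^2s^2/2}
\]
and
\[
1=\e e^{\lambda U/a-\lambda^2R^2/(2a^2)}\le2\bigl(\e e^{\lambda U}\bigr)^{1/a}e^{-(1-\varepsilon)\lambda^2s^2/(2a^2)}.
\]
It remains to let $a\downarrow1$ and $\varepsilon\downarrow0$.

(b) The gradient of $U_k:=\e[U\,|\,\xi_i,\,i\le k]$ is also $L$-Lipschitz. By the Bakry--\'Emery criterion and tensorisation, the measure proportional to $e^{\lambda U_k}d\pr$ satisfies the Gaussian logarithmic Sobolev inequality with the constant multiplied by $(1-|\lambda|L)^{-1}$. Since $U_k\to U$ boundedly, so does $\pr^\lambda$. Herbst's argument now gives (b). For these facts see \cite[Chapter 5]{L01}.

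(c) Gaussian integration by parts yields $\e^\lambda X_t=\lambda\int_0^Tr(t-s)\e^\lambda f_1'(X_s)\,ds$. This tends to zero uniformly in the stated range of $t$. Apply (b) to $\Phi=X_t$.
\end{proof}

Next we describe the contribution of high values. Let
\[
\cG:=\Bigl\{Z:\ \int_0^T|Z_t|^p\ind\{|Z_t|>\sqrt b\}\,dt\le\frac1x\Bigr\}.
\]
By Lemma~\ref{lem:tilt}(c) and Markov's inequality, $\pr^\lambda(X\in\cG)\to1$ for admissible $\lambda$.

\begin{lemma}\label{lem:W}
Uniformly in $Z\in\cG$ and $h\in\cH$,
\[
\Bigl|W(Z+h)-\int_0^Tf_0(h)\,dt\Bigr|\le o(1)(1+S_T\|h\|^p)+Cb^{p-2}\Lambda_T\|h\|^2.
\]
The same holds if $f_2(v)$ in the definition of $W$ is replaced by $f(v)\ind\{|v|>b\}$.
\end{lemma}

\begin{proof}
Consider $t$ with $|Z_t|\le\sqrt b$. If $|h(t)|\le3b$, then both $f_2(Z_t+h(t))$ and $f_0(h(t))$ are $O(b^{p-2}h(t)^2)$, because the first one vanishes unless $|h(t)|>b/2$. If $|h(t)|>3b$, then $f_2(Z_t+h(t))=f_0(h(t))+o(|h(t)|^p)$. We integrate these bounds using \eqref{eq:L2} and $\overline S_T=O(S_T)$. The remaining $t$ form a set of measure at most $1/x$, and they contribute at most $C(1+\|h\|^p)/x$.
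\end{proof}

Passing to a subsequence, we may assume that $\Delta_T\to\Delta\in[0,\infty]$. Then the limits
\[
c_1:=\lim\frac{x^2}{2\sigma_T^2J},\qquad c_2:=\lim\frac{g_T(x)}J
\]
exist in $[1,\infty]$. For $z',z\ge0$ put $\mathcal I(z',z):=c_1z'^2+c_2z^\gamma$, where $\infty\cdot0=0$. By the definition of $J$, the minimum of $\mathcal I$ over $\{z'+z\ge1\}$ equals $1$. It is attained at $(1,0)$ if $\Delta\le\Delta_c$, at $(1-z_\Delta,z_\Delta)$ if $\Delta\ge\Delta_c$, and nowhere else. Define
\[
d:=\inf\{\|h\|:X-h\in\cG\},\qquad V:=S_Td^p.
\]

\begin{lemma}\label{lem:upper}
For every closed $F\subset[0,\infty)^2$,
\[
\limsup\frac1J\log\pr\bigl((U^+/x,V/x)\in F\bigr)\le-\inf_F\mathcal I.
\]
\end{lemma}

\begin{proof}
The functional $d$ is $1$-Lipschitz, and $\pr^\lambda(d=0)\to1$ for admissible $\lambda$. By Lemma~\ref{lem:tilt}(b), its mean is bounded and
\begin{equation}\label{eq:d}
\pr^\lambda(d\ge\rho)\le\exp\{-(1-o(1))\rho^2/2\},\qquad\rho\to\infty.
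\end{equation}
The event $V\ge zx$ means that $d^2/2\ge z^\gamma g_T(x)$. Let $z'>0$ and $\lambda=\theta J/x$ with a fixed $\theta>0$. The exponential Chebyshev inequality, Lemma~\ref{lem:tilt}(a) and \eqref{eq:d} give
\begin{align*}
\pr(U^+\ge z'x,\,V\ge zx)&\le e^{-\lambda z'x+\psi(\lambda)}\,\pr^\lambda(V\ge zx)\\
&\le\exp\Bigl\{-\Bigl(\theta z'-\frac{\theta^2}{4c_1}-o(1)\Bigr)J-(1-o(1))z^\gamma g_T(x)\Bigr\}.
\end{align*}
For $z'=0$ the same is true with $\theta=0$. Optimising in $\theta$, we get the claim for $F=[z',\infty)\times[z,\infty)$. The general case follows by covering $F$ with finitely many such quadrants, since $\mathcal I$ is increasing and has compact level sets.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $\liminf J^{-1}\log\pr(A_T>x)\ge-1$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and choose $z',z\ge0$ with $z'+z>1$ and $\mathcal I(z',z)\le1+\varepsilon$.

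We first construct a peak $h=r*\phi$ of area $zx$. If $z=0$, we take $\phi=0$. Otherwise $c_2<\infty$, and $\rho:=(zx/S_T)^{1/p}$ satisfies $\rho^2/2\sim c_2z^\gamma J$. By weak compactness the supremum $S_T$ is attained at some $k$ with $\|k\|=1$. The Lagrange equation reads $k=r*\varphi$, where $\varphi=f_0'(k)\ind_{[0,T]}/(pS_T)$. Put $\phi:=\rho\varphi\ind\{\rho|k|>b\}$. Since $|\varphi|=|k|^{p-1}/S_T$ on $[0,T]$,
\begin{equation}\label{eq:phi}
\int|\phi|\le\frac{\rho^2\overline S_T}{bS_T}\le\frac{CJ}b.
\end{equation}
By \eqref{eq:L2} and \eqref{eq:small},
\[
\int_0^T|k|^p\ind\{\rho|k|\le b\}\,dt\le(b/\rho)^{p-2}\Lambda_T=o(S_T).
\]
Hence, by duality,
\[
\|h/\rho-k\|\le\overline S_T^{1/p}\bigl\|\varphi\ind\{\rho|k|\le b\}\bigr\|_{p/(p-1)}\to0.
\]
Thus $\|h\|^2/2=(c_2z^\gamma+o(1))J$ and $\int_0^Tf_0(h)=(z+o(1))x$. By Lemma~\ref{lem:W}, $W(Z+h)=(z+o(1))x$ for $Z\in\cG$. Moreover, by \eqref{eq:phi},
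\[
|U(Z+h)-U(Z)|\le Cb^{p-1}\Lambda_T\int|\phi|=o(x).
\]

Put $\lambda:=2c_1z'J/x$. Then $U/x\to z'$ in $\pr^\lambda$-probability. For $z'=0$ this follows from $\sigma_T^2\le x^2/(2J)$. For $z'>0$ it follows from Lemma~\ref{lem:tilt}(a), which gives
\[
\e^\lambda e^{\theta J(U/x-z')}=\exp\{(\theta^2/(4c_1)+o(1))J\},\qquad\theta\in\R.
\]
Also, $\e^\lambda|\int\phi X|=o(J)$ by \eqref{eq:phi} and Lemma~\ref{lem:tilt}(c). So, for every $\delta>0$, the set
\[
E:=\Bigl\{Z\in\cG:\ |U(Z)-z'x|\le\delta x,\ \Bigl|\int\phi Z\Bigr|\le\delta J\Bigr\}
\]
satisfies $\pr^\lambda(X\in E)\to1$. If $\delta<z'+z-1$, then $A_T(Z+h)>x$ on $E$ for large $T$. By the Cameron--Martin formula,
\begin{align*}
\pr(A_T>x)&\ge\pr(X-h\in E)\ge e^{-\|h\|^2/2-\delta J}\,\pr(X\in E)\\
&\ge\exp\{-\|h\|^2/2-\delta J+\psi(\lambda)-\lambda(z'+\delta)x\}\,\pr^\lambda(X\in E).
\end{align*}
The exponent equals $-(\mathcal I(z',z)+O(\delta)+o(1))J$. Let $\delta\to0$ and then $\varepsilon\to0$.
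\end{proof}

{\it Completion of the proof of Theorem~\ref{thm:log}.}
By \eqref{eq:d}, $\pr(d^2>4J)\le e^{-(2-o(1))J}$. If $d^2\le4J$, then Lemma~\ref{lem:W} and \eqref{eq:small} give $W\le(1+o(1))V+o(x)$. If also $A_T>x$, then
\[
x-U-o(1)\le W\le(1+o(1))V+o(x).
\]
Applying Lemma~\ref{lem:upper} to the sets $\{z'+z\ge1-\varepsilon\}$ and using Lemma~\ref{lem:lower}, we get the first statement.

The same lemmas show that, conditionally on $A_T>x$, the distance from $(U^+/x,V/x)$ to the set of minimisers of $\mathcal I$ tends to zero in probability. In view of the last display, with conditional probability tending to one,
\begin{equation}\label{eq:triple}
(U,V,W)=(1-z,z,z)x+o(x).
\end{equation}
Here $z=0$ if $\Delta<\Delta_c$, $z=z_\Delta$ if $\Delta>\Delta_c$, and $z\in\{0,z_\Delta\}$ if $\Delta=\Delta_c$. On the event \eqref{eq:triple} with $d^2\le4J$, the two versions of $W$ in Lemma~\ref{lem:W} differ by $o(x)$. This proves the second statement.
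\qed

\medskip
For the corollary we need the convergence of $S_T$. The next lemma also shows that an optimal shift consists of a single peak.

\begin{lemma}\label{lem:compact}
Let $r$ be integrable and $S>0$. Then $S_T\to S$. If $h_T\in B$ and $\int_0^Tf_0(h_T)\to S$ along a sequence $T\to\infty$, then there are $t_T\in[0,T]$ such that $h_T(t_T+\cdot)$ has a subsequence converging in $\cH$.
\end{lemma}

\begin{proof}
By \eqref{eq:L2}, $B$ is bounded in $L^2(\R)$, and hence in $L^p(\R)$. Clearly $\liminf S_T\ge S$. Let $S':=\limsup S_T$ and let $h_T\in B$ satisfy $\int_0^Tf_0(h_T)\to S'$. Since $\int_0^T|h_T|^p\le C\sup_{[0,T]}|h_T|^{p-2}$, there are $t_T\in[0,T]$ with $|h_T(t_T)|\ge c$. Along a subsequence, $k_T:=h_T(t_T+\cdot)$ converges weakly, and so pointwise, to some $k\ne0$. We may also assume that $[-t_T,T-t_T]$ converges to a half-line or to $\R$. By the Brezis--Lieb lemma~\cite{BL83},
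\[
\int_\R|f_0(k_T)-f_0(k)-f_0(k_T-k)|\,dt\to0.
\]
Moreover, $\limsup\|k_T-k\|^2\le1-\|k\|^2$, and $B$ is invariant under shifts and reflection. Therefore
\[
S'\le S\|k\|^p+S'(1-\|k\|^2)^{p/2}.
\]
As $p>2$ and $S\le S'$, this forces $\|k\|=1$ and $S'=S$. In particular, $k_T\to k$ in norm.
\end{proof}

{\it Proof of Corollary~\ref{cor:short}.}
Here $\Lambda_T$ and $\overline S_T$ are bounded, $S_T\to S$ and $\sigma_T^2\sim\sigma^2T$. Hence $J\to\infty$ and $J\le Cx^\gamma$, so that \eqref{eq:cond} holds.
\qed

\section{Proof of Theorem~\ref{thm:long}}\label{sec:long}

Under \eqref{eq:long} we have $\Lambda_T\le CT^{1-\alpha}$ and $\sigma_T^2\le CT^{2-\alpha}$. If $\alpha>2/p$ and $x=aT$, then $\Delta_T\ge cT^{\alpha-2/p}\to\infty$. Hence $J\sim g(aT)$, condition \eqref{eq:cond} holds, and Theorem~\ref{thm:log} gives the result.

From now on $\alpha\le2/p$. Put $X^T(s):=X_{Ts}$ for $s\in[0,1]$, and let $K_T$ be the operator on $L^2[0,1]$ with kernel $T^\alpha r(T(s-t))$. The restrictions to $[0,1]$ of the functions $h(T\cdot)$ with $\|h\|\le\rho T^{\alpha/2}$ are exactly the functions $K_T^{1/2}u$ with $\|u\|_2\le\rho$.

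\begin{lemma}\label{lem:average}
Almost surely the following holds. Whenever $T\to\infty$ along a sequence and $u_T\to u$ weakly in $L^2[0,1]$,
\[
\int_0^1\bigl(f(X^T+K_T^{1/2}u_T)-\mu\bigr)\,ds=\int_0^1\overline f(K^{1/2}u)\,ds+\int_0^1f\bigl(K_T^{1/2}(u_T-u)\bigr)\,ds+o(1).
\]
The last integral is at most $S^*\|u_T-u\|_2^p+o(1)$.
\end{lemma}

\begin{proof}
The functions $T^\alpha r(Ts)$ are bounded by $C|s|^{-\alpha}$ and converge to $c_r|s|^{-\alpha}$ in $L^1[-1,1]$. Hence $K_T\to K$ and $K_T^{1/2}\to K^{1/2}$ in operator norm, and $K^{1/2}$ is compact. It is injective, because the Fourier transform of $|s|^{-\alpha}$ is positive. By the Hardy--Littlewood--Sobolev inequality, $K_T^{1/2}$ and $K^{1/2}$ are uniformly bounded from $L^2$ to $L^{2/\alpha}\subset L^p$.

We claim that $K_T^{1/2}u\to K^{1/2}u$ in $L^p$. It suffices to check this on the dense set of $u=K^{1/2}\varphi$ with bounded $\varphi$. For such $u$,
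\[
K_T^{1/2}u=K_T\varphi+K_T^{1/2}(K^{1/2}-K_T^{1/2})\varphi,
\]
where the first term converges uniformly to $K\varphi$ and the second tends to zero in $L^p$.

Since $r(t)\to0$, the process $X$ is ergodic. Thus, almost surely, $X^T$ is bounded in $L^{2p}$ and $\int_0^1(f(X^T+k)-\mu)\to\int_0^1\overline f(k)$ for all step functions $k$ with rational values and jump points. Both sides are Lipschitz in $k$ on bounded subsets of $L^p$, uniformly in $T$. Therefore $v_T:=X^T+K_T^{1/2}u$ satisfies
\[
\int_0^1(f(v_T)-\mu)\,ds\to\int_0^1\overline f(K^{1/2}u)\,ds,
\]
and $|v_T|^p$ is uniformly integrable. The functions $w_T:=K_T^{1/2}(u_T-u)$ tend to zero in $L^2$ and are bounded in $L^{2/\alpha}$. Consequently,
\[
\int_0^1|f(v_T+w_T)-f(v_T)-f(w_T)|\le C\int_0^1\bigl(|v_T|^{p-1}|w_T|+|v_T||w_T|^{p-1}\bigr)\to0.
\]
If $p<2/\alpha$, then $w_T\to0$ in $L^p$. If $p=2/\alpha$, then $\int_0^1|w_T|^p\le S\|u_T-u\|_2^p$ by scaling.
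\end{proof}

{\it Completion of the proof of Theorem~\ref{thm:long}.}
Since $K^{1/2}$ is bounded from $L^2$ to $L^p$ and $\overline f(0)=0$, we have $I(a)>0$. Let $\rho^2/2<I(a)$. If $\|u_T\|_2\le\rho$ and $u_T\to u$ weakly, then $\limsup\|u_T-u\|_2^2\le\rho^2-\|u\|_2^2$. So the upper limit of the expression in Lemma~\ref{lem:average} is less than $a$. Hence, almost surely, for all large $T$ the path $X$ lies in
\[
E_T:=\{Z:\ A_T(Z+h)\le aT\text{ whenever }\|h\|\le\rho T^{\alpha/2}\}.
\]
In particular, $\pr(X\in E_T)\ge1/2$ for large $T$. The Gaussian isoperimetric inequality~\cite{B75} gives
\[
\pr(A_T>aT)\le\pr(X\notin E_T+\rho T^{\alpha/2}B)\le e^{-\rho^2T^\alpha/2}.
\]

For the lower bound take $(u,\theta)$ satisfying the constraint in $I(a)$. An arbitrarily small change makes the constraint strict: multiply $(u,\theta)$ by $1+\varepsilon$ if $f$ is even, and add $\varepsilon K^{1/2}1$ to $u$ if $f$ is odd.

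If $\alpha<2/p$, put $u_T':=0$. If $\alpha=2/p$, choose $k\in B$, $k\ge0$, with $\int_\R k^p$ so close to $S$ that the constraint remains strict with $\int_\R k^p$ in place of $S$. The function $\theta T^{1/p}k(T(s-1/2))$ equals $K_T^{1/2}u_T'$ for some $u_T'$ with $\|u_T'\|_2\le\theta$. It is bounded in $L^p$ and tends to zero in measure, hence in $L^2$. Since $K^{1/2}$ is injective, $u_T'\to0$ weakly.

In both cases we apply Lemma~\ref{lem:average} to $u+u_T'$ and obtain $h_T\in\cH$ with
\[
\|h_T\|^2\le(\|u\|_2^2+\theta^2+o(1))T^\alpha,\qquad\pr(A_T(X+h_T)>aT)\to1.
\]
By the Cameron--Martin formula, $\pr(A_T>aT)\ge\frac12\exp\{-\|h_T\|^2/2-2\|h_T\|\}$ for large $T$. This completes the proof.
\qed

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

We keep the notation of Section~\ref{sec:log} and put $\lambda_T:=T^{-(p-2)/(2p-2)}$. The quantities $J/x$, $\lambda_0$ and the solution $\lambda$ of \eqref{eq:saddle} are all $O(\lambda_T)$. Since $\log x=O(\log T)$, we can take $\eta$ so small that
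\[
\lambda_Tb^{3p}\to0,\qquad T(\lambda_Tb^p)^{n+1}\to0,\qquad b^p=o(x^{1/p}).
\]
Then every $\lambda=O(\lambda_T)$ is admissible. For a small fixed $\delta>0$ we write
\[
\pr(A_T>x)=\pr(A_T>x,W\le\delta x)+\pr(A_T>x,W>\delta x)=:P_1+P_2.
\]
We begin by sharpening Lemma~\ref{lem:tilt}(a).

\begin{lemma}\label{lem:FK}
Let $F$ be a bounded measurable functional of the path on a fixed bounded interval. Uniformly in $t\in\R$ and complex $\lambda=O(\lambda_T)$,
\begin{equation}\label{eq:FK}
\e[F(X_{t+\cdot})e^{\lambda U}]=e^{T\Psi(\lambda)}(\e F(X)+o(1)).
\end{equation}
For real $\lambda=O(\lambda_T)$, the distribution function of $U$ under $\pr^\lambda$ differs by $O(b^{3p}/\sqrt T)$ from a normal one with mean $T\Psi'(\lambda)+o(\sqrt T)$ and variance $(\sigma^2+o(1))T$.
\end{lemma}

\begin{proof}
The generator $\mathcal L$ of $X$ is self-adjoint in $L^2$ of the standard normal law and has spectral gap $1$. Multiplication by $\lambda(f_1-\e f_1(X_0))$ has norm at most $C|\lambda|b^p$. We use analytic perturbation theory~\cite{K66} in the disc $|\lambda|\le cb^{-p}$. There the perturbed operator $\mathcal L_\lambda$ has a simple eigenvalue $\mathcal E(\lambda)$, which is analytic, vanishes at $0$ and satisfies $|\mathcal E|\le1/4$. It has an eigenfunction at distance $O(|\lambda|b^p)$ from $1$, and the semigroup $\mathcal T_s=\exp\{s(\mathcal L_\lambda-\mathcal E(\lambda))\}$ is uniformly bounded. Hence
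\[
\|\mathcal T_s1-1\|_2\le C|\lambda|b^p,\qquad s\ge0.
\]
By the Feynman--Kac formula, $\e e^{\lambda U}=e^{T\mathcal E(\lambda)}(1+O(|\lambda|b^p))$.

To include $F$, condition on the path in the interval on which $F(X_{t+\cdot})$ depends. By reversibility and the last display, a part of $[0,T]$ of length $s$ on either side of this interval contributes $e^{s\mathcal E(\lambda)}$ times a factor that is $1+o(1)$ in $L^2$. The part inside the interval contributes $1+o(1)$. This proves \eqref{eq:FK} with $\mathcal E$ in place of $\Psi$.

We have $\mathcal E'(0)=0$. For $k\ge2$, $\mathcal E^{(k)}(0)$ is the $k$-th cumulant per unit time, that is, the integral defining $\kappa_k$ with $f_1$ in place of $f$. A joint cumulant decays exponentially in the largest gap between the times, so this integral is a bounded $k$-linear form on $L^{2k}$. Therefore $\mathcal E^{(k)}(0)=\kappa_k+O(e^{-cb^2})$ for $2\le k\le n$. By Cauchy's estimate,
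\[
T\mathcal E(\lambda)=T\Psi(\lambda)+O\bigl(T(|\lambda|b^p)^{n+1}\bigr)+o(1),
\]
and \eqref{eq:FK} follows.

In particular, $\psi-T\Psi\to0$ on discs of radius $O(\lambda_T)$. Cauchy's estimate and $1/\lambda_T=o(\sqrt T)$ give the stated mean and variance. Since $|\psi|\le CT$ for $|\lambda|\le cb^{-p}$, the $k$-th cumulant of $U$ under $\pr^\lambda$ is at most $CTk!(Cb^p)^k$ in absolute value. We now use \cite[Corollary 2.1]{SS91}: if the cumulants of a standardised variable are bounded by $k!/D^{k-2}$ for all $k\ge3$, then its distribution function is within $C/D$ of the standard normal one. Here we can take $D=c\sqrt Tb^{-3p}$.
\end{proof}

Introduce the $S^{1/p}$-Lipschitz functional
\[
M(X):=\Bigl(\int_0^T\bigl((|X_t|-b/2)^+\bigr)^p\,dt\Bigr)^{1/p}.
\]
We have $|W|\le CM^p$, and $\e^\lambda M^p\le CTe^{-cb^2}$ by Lemma~\ref{lem:tilt}(c).

\begin{lemma}\label{lem:P1}
If $\Delta\le\Delta_c$ and $\delta$ is small enough, then $P_1\sim G_T(x)$.
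\end{lemma}

\begin{proof}
Let $\lambda=\lambda_0\sim x/(\sigma^2T)$. Then
\[
P_1=e^{\psi(\lambda)-\lambda x}\,\e^\lambda[e^{-\lambda(U-x)};A_T>x,W\le\delta x].
\]
On the event in this expectation $e^{-\lambda(U-x)}\le2e^{\lambda W}$. Since $\Delta<\infty$, the product $\lambda x^{1-\gamma}$ is bounded, so that
\[
\lambda W\le\lambda(\delta x)^{1-\gamma}|W|^\gamma\le C\delta^{1-\gamma}M^2.
\]
By Lemma~\ref{lem:tilt}(b), $\e^\lambda\exp\{2C\delta^{1-\gamma}M^2\}$ is bounded for small $\delta$. Also, $\pr^\lambda(|W|>1)\le CTe^{-cb^2}$. By the Cauchy--Schwarz inequality, the event $|W|>1$ contributes less than any power of $T$ to the expectation.

Up to such an error, the expectation lies between the two numbers $\e^\lambda[e^{-\lambda(U-x)};U>x\pm2]$. Since $\lambda\to0$ and $\lambda\sqrt T\to\infty$, Lemma~\ref{lem:FK} shows that both are equal to
\[
\frac{1+o(1)}{\lambda\sigma\sqrt{2\pi T}}+O\Bigl(\frac{b^{3p}}{\sqrt T}\Bigr)\sim\frac{\sigma\sqrt T}{\sqrt{2\pi}\,x}.
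\]
Finally, $\psi(\lambda)=T\Psi(\lambda)+o(1)$.
\end{proof}

We turn to $P_2$, and first identify the shape of the peak. For our process $\|h\|^2=\frac12\int_\R(h'^2+h^2)$. By Lemma~\ref{lem:compact}, $\int_\R|h|^p$ attains its maximum $S$ on $B$. A maximiser solves $-h''+h=2|h|^{p-2}h/S$. The nonzero decaying solutions of this equation are unique up to sign and shift. Thus the maximisers are $\pm q_t$, where
\[
q_t:=q(\cdot-t),\qquad q(s):=q_*\cosh^{-m}(s/m).
\]
The equation and the condition $\|q\|=1$ give \eqref{eq:S}. Also, $\langle q_t,h\rangle=S^{-1}\int q_t^{p-1}h$. Differentiating the equation and using $q'=-q\tanh(s/m)$, we get
\begin{equation}\label{eq:qprime}
\|q'\|^2=\frac{p-1}S\int_\R q^p\tanh^2(s/m)\,ds=\frac{p-1}{2m+3}=\frac{(p-1)(p-2)}{3p-2}.
\end{equation}

Consider on $\cH$ the quadratic form $Q(h):=\frac{p-1}S\int_\R q_t^{p-2}h^2$. In the variable $\tau=(s-t)/m$ its eigenvalue equation is
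\[
-h''+m^2h=\nu^{-1}(m+1)(m+2)\cosh^{-2}(\tau)\,h.
\]
The P\"oschl--Teller operator $-d^2/d\tau^2-l(l+1)\cosh^{-2}\tau$ has the simple eigenvalues $-(l-k)^2$, $0\le k<l$, and no other negative ones. Hence the eigenvalues of $Q$ are
\[
\nu_k=\frac{(m+1)(m+2)}{(m+k)(m+k+1)},\qquad k\ge0.
\]
The first two eigenfunctions are $q_t$ and $q_t'$. We have $\nu_2<1$ and
\begin{equation}\label{eq:det}
\prod_{k\ge2}(1-\nu_k)=\prod_{k\ge2}\frac{(k-1)(k+2m+2)}{(k+m)(k+m+1)}=\frac{\Gamma(m+2)\Gamma(m+3)}{\Gamma(2m+4)}.
\end{equation}

We locate the peak by means of the smooth stationary Gaussian process
\[
\Xi(t):=\langle q_t,X\rangle=S^{-1}\int_\R q_t^{p-1}(s)X_s\,ds.
\]
Its covariance $R(s)=\langle q_0,q_s\rangle$ is positive, is less than $1$ for $s\ne0$, vanishes at infinity and satisfies $R''(0)=-\|q'\|^2$. For a given $t$, expand $X$ in the eigenbasis of $Q$ and write
\[
X=\xi_0q_t+\xi_1q_t'/\|q'\|+Y.
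\]
Then $Y=Y^t$ is independent of $(\Xi(t),\Xi'(t))=(\xi_0,-\|q'\|\xi_1)$, and $Q(Y)=\sum_{k\ge2}\nu_k\xi_k^2$. The weighted Rice formula \cite[Theorem 6.4]{AW09} gives
\begin{multline}\label{eq:rice}
\e\sum_{t\in[0,T]:\,\Xi'(t)=0}F(t,\Xi(t),Y^t)\\
=\frac1{2\pi\|q'\|}\int_0^T\e\int_\R\bigl|\|q'\|^2w-\langle q_t'',Y\rangle\bigr|\,F(t,w,Y)\,e^{-w^2/2}\,dw\,dt.
\end{multline}
Both sides are integrals of $F$ with respect to finite measures, so the formula extends from bounded continuous $F$ to all measurable $F\ge0$. At each point $t$ of the sum, $X=\Xi(t)q_t+Y^t$.

In the next three lemmas $\Delta\ge\Delta_c$ and $(y,\lambda)$ solves \eqref{eq:saddle}. Put
\[
u:=(y/S)^{1/p},\qquad\omega_T:=\sigma^2T|g''(y)|,\qquad D_0:=\exp\{-g(y)-\lambda(x-y)+T\Psi(\lambda)\}.
\]
Since $y|g''(y)|=(1-\gamma)\lambda$, we have $\omega_T\to\omega$. Fix $0<\beta<\min(1,p-2)$ and define
\begin{gather*}
N:=\Bigl(\int_\R q_t^\beta|Y|^{p-\beta}\,ds\Bigr)^{1/(p-\beta)},\qquad\zeta:=\frac{U(Y)-(x-y)}{\sigma\sqrt T},\\
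\Theta:=1+\xi_0^2+\xi_1^2+N^2+M(Y)^2.
\end{gather*}
For a sequence $\delta_T\to0$ let
\[
E_t:=\{N\le\delta_Tu,\ M(Y)\le\delta_Tu,\ |U(Y)-(x-y)|\le\delta_Ty\}.
\]
Note that
\begin{equation}\label{eq:UY}
|U(X)-U(Y)|\le Cb^{p-1}(|\xi_0|+|\xi_1|).
\end{equation}
Expanding $g$ at $y$ and using \eqref{eq:FK} and \eqref{eq:UY}, we find that on $E_t$
\begin{equation}\label{eq:change}
e^{-g(x-U(Y))}\frac{d\pr}{d\pr^\lambda}=D_0\exp\{(1+o(1))\omega_T\zeta^2/2+o(1)\Theta\}.
\end{equation}
Here and below the terms $o(1)$ are bounded by deterministic sequences that do not depend on $t$.

\begin{lemma}\label{lem:UI}
The following holds under $\pr^\lambda$, uniformly in $t\in[0,T]$. The variable $\Theta$ is tight, and $(\zeta,Q(Y))$ converges in distribution to a pair of independent variables. The first of them is standard normal, and the second has the law of $Q(Y)$ under $\pr$. For small $\varepsilon>0$ the variables
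\[
\exp\{(1+\varepsilon)(\omega_T\zeta^2+Q(Y))/2+o(1)\Theta\}\ind_{E_t}
\]
are uniformly integrable.
\end{lemma}

\begin{proof}
The functionals $\xi_0$, $\xi_1$, $N$ and $M(Y)$ are $C$-Lipschitz in $X$, and $\sqrt{Q(Y)}$ is $\sqrt{\nu_2}$-Lipschitz. By Lemma~\ref{lem:tilt}(c), their absolute means under $\pr^{\lambda'}$ are bounded for $\lambda'=O(\lambda_T)$. So $\Theta$ is tight. If $(1+\varepsilon)\nu_2<1$, then Lemma~\ref{lem:tilt}(b) and H\"older's inequality give
\begin{equation}\label{eq:local}
\e^{\lambda'}\exp\{(1+\varepsilon)Q(Y)/2+o(1)\Theta\}\le C.
\end{equation}

Apply \eqref{eq:FK} at the points $\lambda+i\theta/(\sigma\sqrt T)$, $\theta\in\R$. Together with \eqref{eq:UY}, it shows that $\zeta$ and the path $X_{t+\cdot}$ on a bounded interval converge jointly to a standard normal variable and an independent copy of $X$. By Lemma~\ref{lem:tilt}(c) and the exponential decay of $q$, the variable $Q(Y)$ can be approximated in probability, uniformly in $T$, by functionals of the path on bounded intervals. This proves the convergence.

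For uniform integrability it suffices to bound the expectation whenever $(1+\varepsilon)\max(\omega,\nu_2)<1$. Put $a^2:=(1+\varepsilon)\omega_T$. On $E_t$,
\[
e^{a^2\zeta^2/2}\le C\int_{|\theta|\le1+ay/(\sigma\sqrt T)}e^{\theta a\zeta-\theta^2/2}\,d\theta.
\]
For these $\theta$ we have $\lambda':=\lambda+\theta a/(\sigma\sqrt T)=O(\lambda_T)$. By \eqref{eq:FK}, \eqref{eq:UY} and $x-y=T\Psi'(\lambda)$,
\[
e^{\theta a\zeta}\,d\pr^\lambda\le\exp\{(1+o(1))a^2\theta^2/2+o(1)\Theta\}\,d\pr^{\lambda'}.
\]
We now use \eqref{eq:local} and integrate over $\theta$. The integral is bounded because $\lim a^2<1$.
\end{proof}

We will use two elementary inequalities. For $a\ge0$, $v\in\R$ and $\varepsilon>0$,
\begin{gather}
\Bigl|f(a+v)-f(v)-a^p-pa^{p-1}v-\frac{p(p-1)}2a^{p-2}v^2\Bigr|\le\varepsilon a^{p-2}v^2+C_\varepsilon a^\beta|v|^{p-\beta},\label{eq:taylor}\\
f(a+v)-f(v)\ge-Ca^\beta|v|^{p-\beta}.\label{eq:monotone}
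\end{gather}
When $|v|/a$ is small, they follow from Taylor's formula at $a$. Otherwise $a=O(|v|)$ and $f(a+v)-f(v)=O(a|v|^{p-1})$. Every term is then homogeneous of degree $p$ and contains $a$ to a power larger than $\beta$.

\begin{lemma}\label{lem:P2upper}
We have $P_2\le(1+o(1))D_T(x)+o(\pr(A_T>x))$.
\end{lemma}

\begin{proof}
Let
\[
\cG':=\{Z:\ |Z_s|\le\sqrt b\,(1+\operatorname{dist}(s,[0,T]))\text{ for all }s\in\R\}\subset\cG.
\]
The maximum of $|X|$ over a unit interval is $1$-Lipschitz. By \eqref{eq:FK}, its median under $\pr^{\lambda'}$ is bounded, uniformly in the interval and in $\lambda'=O(\lambda_T)$. Lemma~\ref{lem:tilt}(b) and a union bound give
\begin{equation}\label{eq:Gprime}
\pr^{\lambda'}(2X\in\cG')\to1.
\end{equation}
So the proof of \eqref{eq:triple} remains valid with $\cG'$ in place of $\cG$.

Remove from $\{A_T>x,W>\delta x\}$ an event of probability $o(\pr(A_T>x))$. On the remaining event, by \eqref{eq:triple} and Lemma~\ref{lem:W}, we have $U=x-y+o(x)$ and $X=Z+h$, where
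\[
Z\in\cG',\qquad\|h\|\sim u,\qquad\int_0^Tf(h)\,dt\sim Su^p.
\]
By Lemma~\ref{lem:compact}, $\|h\mp uq_{t_0}\|=o(u)$ for some $t_0$. As $q>0$, both $t_0$ and $T-t_0$ tend to infinity. A negative peak is possible only if $f$ is even, and by symmetry it accounts for the factor $n_0$. So we consider a positive peak.

In this case $\Xi(s)=u(R(s-t_0)+o(1))$ uniformly on $[0,T]$. Hence $\Xi$ has a critical point $t=t_0+o(1)$ with $w:=\Xi(t)\sim u$. Then $Y^t=X-wq_t\in\cG'+o(u)B$, and $U(Y^t)=U(X)+o(x)$ by \eqref{eq:UY}. Thus $E_t$ holds and $|w-u|\le\delta_Tu$, provided that $\delta_T\to0$ slowly enough.

Next we bound the area. By \eqref{eq:monotone}, extending the integral of $f(wq_t+Y)-f(Y)$ from $[0,T]$ to $\R$ decreases it by at most $Cu^\beta N^{p-\beta}$. We then apply \eqref{eq:taylor}. The linear term vanishes, since $\int q_t^{p-1}Y=S\langle q_t,Y\rangle=0$. Therefore,
\[
A_T(wq_t+Y)\le U(Y)+Sw^p+(1+\varepsilon)\frac{pS}2w^{p-2}Q(Y)+C_\varepsilon\bigl(1+M(Y)^p+u^\beta N^{p-\beta}\bigr).
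\]
On $E_t$ the last term is $o(u^{p-2})\Theta$. By convexity,
\[
A_T(wq_t+Y)\le U(Y)+S\bigl(w^2+(1+\varepsilon)Q(Y)+o(1)\Theta\bigr)^{p/2}.
\]
So $A_T>x$ implies
\[
w^2/2>g(x-U(Y))-(1+\varepsilon)Q(Y)/2-o(1)\Theta.
\]

We bound the probability that such a critical point exists by the expected number of them, and use \eqref{eq:rice}. On $E_t$ we have $|\langle q_t'',Y\rangle|\le CN=o(u)$. Integrating $we^{-w^2/2}$ and using \eqref{eq:change}, we get the upper bound
\[
(1+o(1))\frac{\|q'\|}{2\pi}D_0\int_0^T\e^\lambda\bigl[\exp\{(1+\varepsilon)(\omega_T\zeta^2+Q(Y))/2+o(1)\Theta\};E_t\bigr]\,dt.
\]
By Lemma~\ref{lem:UI}, the integrand is at most
\[
(1-(1+\varepsilon)\omega)^{-1/2}\prod_{k\ge2}(1-(1+\varepsilon)\nu_k)^{-1/2}+o(1).
\]
It remains to let $\varepsilon\to0$ and to use \eqref{eq:qprime} and \eqref{eq:det}.
\end{proof}

\begin{lemma}\label{lem:P2lower}
If $\delta$ is small enough, then $P_2\ge(1-o(1))D_T(x)$.
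\end{lemma}

\begin{proof}
Call $t\in[\sqrt T,T-\sqrt T]$ \emph{marked} if
\[
\Xi'(t)=0,\qquad w:=\Xi(t)\in[u/2,2u],\qquad Y^t\in\cG',\qquad A_T>x.
\]
If $t$ is marked, then, uniformly in $s\in[0,T]$,
\[
\Xi(s)=wR(s-t)+O(\sqrt b),\qquad\Xi''(s)=wR''(s-t)+O(\sqrt b).
\]
Hence $t$ is the unique point of maximum of $|\Xi|$ on $[0,T]$. So there is at most one marked point, and $X$ and $-X$ cannot both have one. By Lemma~\ref{lem:W}, the existence of a marked point implies $W>\delta x$ for small $\delta$. Therefore $P_2$ is at least $n_0$ times the expected number of marked points.

We compute this expectation by \eqref{eq:rice}. Fix a large $\ell$ and keep only the event
\[
E_t':=\{Y\in\cG',\ |\zeta|+Q(Y)+\Theta\le\ell\}.
\]
It is contained in $E_t$ for a suitable $\delta_T$. On $E_t'$ we have $W(Y)=0$. We integrate \eqref{eq:taylor} over $[0,T]$. Since $q$ decays exponentially and $u$ is at most a power of $T$, the integrals of the three polynomial terms can be extended to $\R$ with an error $o(1)$. As $\varepsilon$ is arbitrary, uniformly in $w\in[u/2,2u]$,
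\[
A_T(wq_t+Y)=U(Y)+S\bigl(w^2+Q(Y)+o(1)\bigr)^{p/2}.
\]
Thus $A_T>x$ for all $w\in(w_0,2u]$, where $w_0\sim u$ and
\[
w_0^2/2=g(x-U(Y))-Q(Y)/2+o(1).
\]
By \eqref{eq:rice} and \eqref{eq:change}, the expected number of marked points is at least
\[
(1-o(1))\frac{\|q'\|}{2\pi}D_0\int_{\sqrt T}^{T-\sqrt T}\e^\lambda\bigl[e^{(\omega\zeta^2+Q(Y))/2};E_t'\bigr]\,dt.
\]
By \eqref{eq:Gprime} and the tightness of $\Theta$, we have $\pr^\lambda(Y\in\cG')\to1$. Now let $T\to\infty$ and then $\ell\to\infty$. By Lemma~\ref{lem:UI}, the lower limit of the integrand is at least $(1-\omega)^{-1/2}\prod_{k\ge2}(1-\nu_k)^{-1/2}$. Together with \eqref{eq:qprime} and \eqref{eq:det}, this proves the lemma.
\end{proof}

{\it Completion of the proof of Theorem~\ref{thm:exact}.}
Take $\delta<z_{\Delta_c}$ so small that Lemmas~\ref{lem:P1} and~\ref{lem:P2lower} apply. By \eqref{eq:triple}, $P_2=o(\pr(A_T>x))$ if $\Delta<\Delta_c$, and $P_1=o(\pr(A_T>x))$ if $\Delta>\Delta_c$. All three cases now follow from Lemmas~\ref{lem:P1}, \ref{lem:P2upper} and~\ref{lem:P2lower}.
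\qed

\end{document}
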